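\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\flux}{flux}
\newcommand{\de}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\mathsf T}}

\title{Prescribing the spectrum of the Hodge--de~Rham Laplacian
with multiplicities in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\textsc{Résumé.---}
Soit $M$ une variété fermée orientée de dimension $n\geq3$ et
$m=[\frac{n-1}2]$. Toute classe conforme contient une métrique de volume donné
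dont les premières valeurs propres sur les $p$-formes coexactes, $1\leq p<m$,
sont données, avec des multiplicités arbitraires. Le degré $m$ se prescrit
aussi dans toute classe conforme si le volume est assez grand. Si la classe
conforme est libre, tous les degrés $1\leq p\leq m$ se prescrivent ensemble, à
volume quelconque. La seule contrainte est la parité des multiplicités en degré
$m$ lorsque $n\equiv1\pmod4$.

\medskip
\textsc{Abstract.---}
Let $M$ be a closed oriented manifold of dimension $n\geq3$ and
$m=[\frac{n-1}2]$. Every conformal class contains a metric of given volume
whose first eigenvalues on coexact $p$-forms, $1\leq p<m$, are given, with
arbitrary multiplicities. Degree $m$ can also be prescribed in every conformal
class if the volume is large enough. If the conformal class is free, all
degrees $1\leq p\leq m$ can be prescribed together, with any volume. The only
constraint is that multiplicities in degree $m$ are even when
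$n\equiv1\pmod4$. In particular, on any closed oriented $3$-manifold the first
eigenvalue on coexact $1$-forms can have any multiplicity.

Keywords: Hodge Laplacian, curl, multiplicity of eigenvalues, conformal class,
linking numbers.

MSC2020: 58J50, 58C40, 53C18}

\section{Introduction}

On a closed manifold of dimension at least $3$, the first positive eigenvalues
of the Laplacian on functions obey no constraint: Y.~Colin de Verdière
\cite{cdv86,cdv87} realized every finite list, repetitions included, and
J.~Lohkamp \cite{lo96} did so with a given volume. For differential forms,
repetitions have been the main difficulty. P.~Guérini \cite{gu04} prescribed
the volume together with finitely many simple eigenvalues. P.~Jammes
\cite{ja08} showed that, away from the extreme and middle degrees, this can be
done inside a given conformal class, and he pointed out the problem of
multiplicities.

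Jammes's later results on that problem give up the conformal class. In
\cite{ja09} he obtains multiplicity $2$ on every manifold, and large
multiplicities on certain products. In \cite{ja11} he obtains arbitrary
multiplicities in dimension $n\geq6$, with two exceptions: the first eigenvalue
on coexact $1$-forms must be simple, and coexact forms of degree
$[\frac{n-1}2]$ are left out. He asks there whether large multiplicities occur
in these two cases, and whether in dimension $3$ the multiplicity of the $k$-th
eigenvalue on coexact $1$-forms is bounded in terms of $k$ and the topology.
The paper \cite{ja12} treats the Witten Laplacian, where a weight is available
as well as the metric, and gives $3$-dimensional examples whose multiplicity
depends on the topology.

The aim of this article is to remove the simplicity assumption from the theorem
of \cite{ja08} and to treat the middle degree. This answers the questions
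above: both exceptions disappear, and there is no bound in dimension $3$.

Throughout, $M$ is a closed connected oriented manifold of dimension $n\geq3$,
and $m=[\frac{n-1}2]$. For a smooth metric $g$, let
\begin{equation}
0<\mu_{p,1}(g)\leq\mu_{p,2}(g)\leq\dots
\end{equation}
be the eigenvalues of the Hodge--de~Rham Laplacian $\Delta$ on coexact
$p$-forms, repeated according to multiplicity. The positive spectrum on all
$p$-forms consists of the $\mu_{p,i}$ and the $\mu_{p-1,i}$, and
$\mu_{p,i}=\mu_{n-p-1,i}$, so only the degrees $p\leq m$ matter. A \emph{list}
in degree $p$ is a finite sequence
\begin{equation}
0<\nu_{p,1}\leq\nu_{p,2}\leq\dots\leq\nu_{p,N}.
\end{equation}
If $n\equiv1\pmod4$, the operator $*\de$ on coexact $m$-forms has square
$-\Delta$, so every eigenspace has even dimension (this is observed in
\cite{gh16} for $n=5$, and earlier statements covering degree $m$ must be read
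with this restriction). We therefore call a list \emph{admissible} unless
$p=m$, $n\equiv1\pmod4$ and some value occurs an odd number of times.

\begin{theo}\label{th:conf}
Let $n\geq5$, let $\mathcal C$ be a conformal class on $M$, and let
$V_0,\Lambda>0$. Choose a list in each degree $p\in\{1,\dots,m-1\}$. Then some
smooth metric $g\in\mathcal C$ satisfies
\begin{itemize}
\item $\mu_{p,i}(g)=\nu_{p,i}$ for $i\leq N$ and $\mu_{p,N+1}(g)>\Lambda$, for
$1\leq p\leq m-1$;
\item $\mu_{m,1}(g)>\Lambda$;
\item $\Vol(M,g)=V_0$.
\end{itemize}
\end{theo}

\begin{theo}\label{th:mid}
Let $n\geq3$, let $\mathcal C$ be a conformal class on $M$, let $\Lambda>0$,
and choose an admissible list in degree $m$. For every sufficiently large
$V_0$, some smooth metric $g\in\mathcal C$ satisfies
\begin{itemize}
\item $\mu_{m,i}(g)=\nu_{m,i}$ for $i\leq N$ and $\mu_{m,N+1}(g)>\Lambda$;
\item $\Vol(M,g)=V_0$.
\end{itemize}
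\end{theo}

\begin{theo}\label{th:all}
Let $n\geq3$ and $V_0,\Lambda>0$. Choose an admissible list in each degree
$p\in\{1,\dots,m\}$. Then some smooth metric $g$ on $M$ satisfies
\begin{itemize}
\item $\mu_{p,i}(g)=\nu_{p,i}$ for $i\leq N$ and $\mu_{p,N+1}(g)>\Lambda$, for
$1\leq p\leq m$;
\item $\Vol(M,g)=V_0$.
\end{itemize}
\end{theo}

\begin{rem}
Theorem~\ref{th:conf} contains the main theorems of \cite{ja08} and
\cite{ja11}, and its range of degrees is optimal. Indeed, when the volume and
the conformal class are fixed, $\mu_{0,i}$ is bounded above \cite{esi86,ko93}
and $\mu_{m,1}$ is bounded away from zero \cite{ja07}. The second bound also
shows that Theorem~\ref{th:mid} needs a threshold on the volume.
\end{rem}

\begin{rem}\label{rem:curl}
If $n\equiv3\pmod4$, the curl operator $*\de$ is self-adjoint on coexact
$m$-forms, with square $\Delta$. In Theorems~\ref{th:mid} and~\ref{th:all} its
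first $N$ eigenvalues can be taken to be $\pm\sqrt{\nu_{m,i}}$ with any chosen
signs.
\end{rem}

\begin{rem}
We do not prescribe degree $0$. Nor do we know whether degree $m$ and the lower
degrees can be prescribed simultaneously inside a conformal class.
\end{rem}

The proofs rest on a bilinear form that does not depend on the metric. Let
$E^q$ be the space of exact $q$-forms of class $L^2$. The \emph{linking form}
in degree $p$ is
\[
L(\omega,\eta)=\int_M\varphi\wedge\eta,\qquad
\omega=\de\varphi\in E^{p+1},\quad\eta\in E^{n-p}.
\]
The next lemma restates the variational principle of Cheeger and Dodziuk
\cite{do82}.

\begin{lem}\label{lem:sv}
For a smooth metric $g$, the singular values of $L$ on $E^{p+1}\times E^{n-p}$,
with respect to the $L^2$ norms of $g$, are the numbers $\mu_{p,i}(g)^{-1/2}$.
\end{lem}

We choose metrics for which the exact forms of small norm are carried by a
system of linked tubes. Then $L$ is close to a matrix of linking numbers, with
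one adjustable weight for each tube. With about $N^2$ tubes and a linking
matrix of rank $N$, the weights give enough parameters to force any
multiplicity.

\begin{rem}
Several ingredients are borrowed. The fixed point argument and the use of a
complete graph, here with signed edges, come from \cite{cdv86,cdv87}. Conformal
factors concentrated near a $p$-sphere appear in \cite{ja08,ja11}. Adding
volume by a long thin cylinder is an idea of \cite{gp95,ces06}. The relation
between helicity and the linking of flux tubes is due to Moffatt \cite{mo69}.
The thin wires of Section~\ref{sec:mid} are in the spirit of the high-contrast
constructions of \cite{cs02}.
\end{rem}

\section{Small eigenvalues in a conformal class and linking numbers}

\subsection{The linking form and its finite-dimensional models}

Fix a smooth metric $g_0$, chosen in $\mathcal C$ when a conformal class is
given. Unless it is called smooth, a \emph{metric} is a measurable Riemannian
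metric lying between two positive multiples of $g_0$. Continuity of a family of
metrics refers to the $L^\infty$ norm. We write $\|\cdot\|_g$ for the $L^2$
norm, $\|\cdot\|_{g,W}$ for the $L^2$ norm over a subset $W$, and $\|\cdot\|_0$
for $\|\cdot\|_{g_0}$. A $q$-form satisfies
\begin{equation}\label{eq:conf}
\|\omega\|_{h^2g}^2=\int_Mh^{n-2q}|\omega|_g^2\,\de v_g .
\end{equation}
If $\varphi$ and $\psi$ are any $L^2$ primitives of $\omega$ and $\eta$,
Stokes' formula gives
\begin{equation}\label{eq:stokes}
L(\omega,\eta)=\int_M\varphi\wedge\eta=\pm\int_M\omega\wedge\psi .
\end{equation}
Each integral is bounded by the product of the $L^2$ norms of its two factors,
in any metric.

\begin{proof}[Proof of Lemma~\ref{lem:sv}]
Let $(\varphi_i)$ be an orthonormal basis of coexact eigenforms of degree $p$.
The forms $\omega_i=\mu_{p,i}^{-1/2}\de\varphi_i$ and $\eta_i=*\varphi_i$ are
orthonormal bases of $E^{p+1}$ and $E^{n-p}$. The matrix $L(\omega_i,\eta_j)$
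is diagonal, with entries $\mu_{p,i}^{-1/2}$.
\end{proof}

In particular $L$ is compact, so $L(\omega_j,\eta_j)\to L(\omega,\eta)$
whenever $\omega_j\to\omega$ and $\eta_j\to\eta$ weakly. We call the degree $p$
\emph{self-dual} if $n=2p+1$. In that case $p=m$, the two spaces coincide, and
Stokes' formula gives $L(\eta,\omega)=(-1)^{m+1}L(\omega,\eta)$.

Let $I\subset\{1,\dots,m\}$ be a set of degrees, each with an admissible list.
The length $N$ may depend on $p$ and may be zero. For $p\in I$, let $D$ be the
diagonal matrix with entries $\nu_{p,i}^{-1/2}$, and let $J$ be
\begin{itemize}
\item the identity, if $p$ is not self-dual;
\item any diagonal matrix with entries $\pm1$, if $p$ is self-dual and odd;
\item the block diagonal matrix with blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, if $p$ is
self-dual and even.
\end{itemize}
By admissibility $J$ commutes with $D$. The matrix $X^0_p=DJ$ has singular
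values $\nu_{p,i}^{-1/2}$. Let $\mathcal X_p$ be a small closed ball centred at
$X_p^0$ in the space of symmetric matrices (antisymmetric in the third case).
It consists of invertible matrices, positive definite in the first case. Our
parameter is
\[
t=(X_p)_{p\in I}\in\Theta=\prod_{p\in I}\mathcal X_p .
\]
From now on, $C$ denotes constants that are independent of $t$.

A bounded linear map $x$ from a Hilbert space to a Euclidean space is an
\emph{$\eps$-coisometry} if $(1-\eps)|u|\leq\|x^*u\|\leq(1+\eps)|u|$ for all
$u$. Equivalently, $\|x\|\leq1+\eps$ and every $u$ has a preimage of norm at
most $|u|/(1-\eps)$. We always take $\eps$ small.

\begin{defi}\label{def:model}
Let $F\subset E^{p+1}$ and $F'\subset E^{n-p}$ be closed subspaces. Suppose
they carry Hilbert norms $\|\cdot\|_t$, equivalent to $\|\cdot\|_0$ and
depending continuously on $t\in\Theta$. They form an \emph{$\eps$-model in
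degree $p$} if there are $\eps$-coisometries $x_t:F\to\R^N$ and
$y_t:F'\to\R^N$, continuous in $t$, such that
\begin{equation}\label{eq:model}
\bigl|L(\omega,\eta)-x_t(\omega)\T X_p\,y_t(\eta)\bigr|
\leq\eps\|\omega\|_t\|\eta\|_t\qquad(\omega\in F,\ \eta\in F').
\end{equation}
If $p$ is self-dual, we require that $F=F'$, with the same norms, and that
$x_t=y_t$. A continuous family of metrics is an $\eps$-model if its $L^2$ norms
on $E^{p+1}$ and $E^{n-p}$ are.
\end{defi}

For an empty list, \eqref{eq:model} says that $L$ has norm at most $\eps$.

\begin{rem}\label{rem:scale}
If the norms $\lambda^{-1/2}\|\cdot\|_{g_t}$ form an $\eps$-model, then so do
the metrics $\lambda^2g_t$. Indeed, by \eqref{eq:conf}, the norms of
$\lambda^2g_t$ on $E^{p+1}$ and $E^{n-p}$ are the former ones multiplied by
$\kappa$ and $\kappa^{-1}$, where $\kappa=\lambda^{(n-2p-1)/2}$. So we can use
$\kappa x_t$ and $\kappa^{-1}y_t$, and $\kappa=1$ in the self-dual case.
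\end{rem}

We now express $X=X_p$ in terms of positive weights. If $p$ is not self-dual,
put $Q=X$. If $p$ is self-dual, the matrix $Y=(X^0_p)^{-1}X$ is close to the
identity and satisfies $Y\T X^0_p=X^0_pY=X$. Its square root, given by the
binomial series, satisfies $(Y^{1/2})\T X^0_p=X^0_pY^{1/2}$. Hence
$Q=D^{1/2}Y^{1/2}$ satisfies
\begin{equation}\label{eq:QJQ}
Q\T JQ=X .
\end{equation}
In both cases $P=QQ\T$ depends continuously on $X$, and it is positive and
diagonal at $X=X_p^0$.

Let $(v_\alpha)$ be the $N^2$ vectors $e_i$ and $e_i\pm e_j$ ($i<j$) of $\Z^N$.
Fix a small $\theta>0$. Give $e_i\pm e_j$ the weight $\theta\pm P_{ij}/2$, and
give $e_i$ the weight $P_{ii}-2(N-1)\theta$. After shrinking $\mathcal X_p$,
these weights $c_\alpha=c_\alpha(t)$ are positive, and
\[
QQ\T=\sum_\alpha c_\alpha v_\alpha v_\alpha\T .
\]
The matrix with columns $\sqrt{c_\alpha}\,Q^{-1}v_\alpha$ therefore has
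orthonormal rows. Consequently, for linear forms $\xi_\alpha$ on a Hilbert
space,
\begin{equation}\label{eq:z}
\begin{gathered}
\text{if }(\xi_\alpha/\sqrt{c_\alpha})_\alpha
\text{ is an $\eps$-coisometry,}\\
\text{then so is }z=Q^{-1}\textstyle\sum_\alpha\xi_\alpha v_\alpha .
\end{gathered}
\end{equation}

\subsection{Construction of linked tubes}

A \emph{$j$-tube}, for $1\leq j\leq n-2$, is a domain $W$ contained in a
coordinate ball, together with an oriented diffeomorphism
$W\simeq\Sigma\times B$. Here $\Sigma$ is a closed connected oriented
$j$-manifold and $B\subset\R^{n-j}$ is a closed ball with volume form $\de y$.

Let $Z^q(W)$ be the space of $L^2$ $q$-forms that are closed on $M$ and vanish
outside $W$. It lies in $E^q$ for $q<n$, because $W$ lies in a ball. An element
of $Z^q(W)$ is \emph{horizontal} if on $W$ it is pulled back from $B$. An
example is the \emph{Thom form} $\tau_W=\de y/\Vol(B)$. The integral of
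$\eta\in Z^{n-j}(W)$ along the fibre $B$ is a constant, denoted $\flux(\eta)$.

\begin{lem}\label{lem:thom}
Let $W$ be a $j$-tube with a product metric, where $B$ has radius $\rho$.
\begin{enumerate}
\item[(a)] Every $\eta\in Z^{n-j}(W)$ can be written
$\eta=\flux(\eta)\tau_W+\de\psi$, where $\psi$ vanishes outside $W$ and
$\|\psi\|\leq C\rho\|\eta\|$, with $C$ depending only on $n$.
\item[(b)] Suppose $\Sigma=S^j$, $q<n$ and $q\neq n-j$. Then every
$\eta\in Z^q(W)$ can be written $\eta=\de\psi$, where $\psi$ vanishes outside
$W$ and $\|\psi\|\leq C_W\|\eta\|$.
\item[(c)] Let $W'$ be a tube equal to $W$ or disjoint from it. Let
$\omega\in E^{p+1}$ and $\eta\in E^{n-p}$ be horizontal forms of $W$ and $W'$.
If they have the degrees of $\tau_W$ and $\tau_{W'}$, then
$L(\omega,\eta)=\flux(\omega)\flux(\eta)L(\tau_W,\tau_{W'})$. Otherwise
$L(\omega,\eta)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
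Let $G=\de^*\Delta^{-1}$ on $B$, with relative boundary conditions
\cite[Ch.~5]{ta96}, where $\Delta^{-1}$ is zero on harmonic forms. By scaling,
$\|G\|\leq C\rho$. The pull-back of $G\beta$ to $\partial B$ vanishes. On
compactly supported forms, $\de G+G\de=1-\Pi$, where $\Pi$ is the orthogonal
projection onto $\R\,\de y$.

Let $G$ act on $\Sigma\times B$ by
$G(\alpha\wedge\beta)=(-1)^{\deg\alpha}\alpha\wedge G\beta$. It anticommutes
with the differential of $\Sigma$. So for a smooth closed $q$-form $\eta$
supported in the interior of $W$, we have on $M$
\[
\eta=\de G\eta+\gamma\wedge\tau_W ,
\]
where $\gamma$ is the integral of $\eta$ along the fibre. Such forms are dense
in $Z^q(W)$ (contract the fibre slightly and mollify), so the identity holds on
$Z^q(W)$.

The form $\gamma$ is closed on $\Sigma$ and has degree $q-n+j$. This gives (a).
In case (b), $\gamma$ is zero or has degree in $[1,j-1]$, so it has a primitive
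on $S^j$ of norm at most $C\|\gamma\|$. For (c), note that $G$ preserves
pull-backs from $B$, and that an $n$-form pulled back from $B$ is zero. By
\eqref{eq:stokes}, the terms $\de G\omega$ and $\de G\eta$ do not contribute
to $L$.
\end{proof}

For disjoint tubes whose dimensions add up to $n-1$, the number
$L(\tau_W,\tau_{W'})$ is the linking number of the cores, up to a sign that
depends only on the dimensions.

\begin{lem}\label{lem:link}
Let $j_1,\dots,j_r\in[1,n-2]$. Choose an integer $l_{ab}$ for each pair $a<b$
with $j_a+j_b=n-1$. Then there are disjoint tubes
$W_a\simeq S^{j_a}\times B^{n-j_a}$ such that
$L(\tau_{W_a},\tau_{W_b})=l_{ab}$ for these pairs, and
$L(\tau_{W_a},\tau_{W_a})=0$ when $2j_a=n-1$.
\end{lem}

\begin{proof}
We construct the cores $\Sigma_b$ one at a time in a coordinate ball. The
earlier cores have codimension at least $2$. So there is an embedded arc that
crosses each relevant $\Sigma_a$ non-tangentially at $|l_{ab}|$ interior
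points, and otherwise avoids the earlier cores.

Thicken the arc to a $(j_b+1)$-disc that is transverse to the $\Sigma_a$ at
these points, with the required signs. This is possible because the
Grassmannian of oriented $j_b$-planes in $\R^{n-1}$ is connected. If the disc
is thin enough, it meets the earlier cores nowhere else. Its boundary
$\Sigma_b$ then has the required linking numbers.

Frame $\Sigma_b$ by its normal in the disc together with a normal frame of the
disc, and take thin tubular neighbourhoods at the end of the construction. A
parallel copy of $\Sigma_b$ pushed off the disc does not link $\Sigma_b$. Now
apply Lemma~\ref{lem:thom}(c) to horizontal forms concentrated near these two
spheres. This gives the last assertion.
\end{proof}

We define the \emph{link of degree $p$}, a family of tubes $W$ with spherical
cores and weights $c_W(t)>0$.
\begin{itemize}
\item If $p$ is not self-dual, it consists of $N$ tubes $V_{p,i}$ of dimension
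$n-p-1$ and weight $1$, and $N^2$ tubes $U_{p,\alpha}$ of dimension $p$ and
weight $c_\alpha$. They satisfy
$L(\tau_{V_{p,i}},\tau_{U_{p,\alpha}})=(v_\alpha)_i$.
\item If $p$ is self-dual, it depends on an integer $K$. It consists of
$m$-tubes $W_{\alpha,b}$, $1\leq b\leq K$, of weight $c_\alpha/K$. The value of
$L$ on the Thom forms of two distinct tubes $W_{\alpha,b}$ and $W_{\beta,b'}$
is $v_\alpha\T Jv_\beta$, and $L(\tau_W,\tau_W)=0$ for each tube.
\end{itemize}
Lemma~\ref{lem:link} provides disjoint links for any set of degrees. Let
$\mathcal W_p$ and $\mathcal W'_p$ be the sets of tubes whose Thom forms have
degree $p+1$ and $n-p$ respectively. All these tubes belong to the link of
degree $p$.

\begin{lem}\label{lem:discrete}
Let $F,F'$ be normed as in Definition~\ref{def:model}. Let
$(\xi_W)_{W\in\mathcal W_p}$ and $(\xi'_W)_{W\in\mathcal W'_p}$ be linear forms
on $F$ and $F'$, independent of $t$, and equal if $p$ is self-dual. Assume that
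$(\xi_W/\sqrt{c_W})$ and $(\xi'_W/\sqrt{c_W})$ are $\eps$-coisometries, and
that
\[
\Bigl|L(\omega,\eta)-\sum_{W,W'}\xi_W(\omega)\,\xi'_{W'}(\eta)\,
L(\tau_W,\tau_{W'})\Bigr|\leq\eps\|\omega\|_t\|\eta\|_t .
\]
Then $(F,F')$ is an $\eps$-model if $p$ is not self-dual. If $p$ is self-dual,
it is an $(\eps+C/K)$-model, with $C$ independent of $K$.
\end{lem}

\begin{proof}
In the first case, put $x=(\xi_{V_{p,i}})_i$ and
$y=Q^{-1}\sum_\alpha\xi'_{U_{p,\alpha}}v_\alpha$. The double sum equals
$x\T Qy=x\T Xy$, and \eqref{eq:z} applies to $y$.

In the second case, put $\xi_\alpha=\sum_b\xi_{W_{\alpha,b}}$. Then
$(\xi_\alpha/\sqrt{c_\alpha})$ is obtained from $(\xi_W/\sqrt{c_W})$ by a
matrix with orthonormal rows, so it is an $\eps$-coisometry. Define $z$ by
\eqref{eq:z}. By \eqref{eq:QJQ}, the double sum equals
\[
z(\omega)\T Xz(\eta)-\sum_{\alpha,b}(v_\alpha\T Jv_\alpha)\,
\xi_{W_{\alpha,b}}(\omega)\,\xi_{W_{\alpha,b}}(\eta).
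\]
The last sum is at most $C(\max_Wc_W)\|\omega\|_t\|\eta\|_t$ in absolute value,
and $\max_Wc_W\leq C/K$.
\end{proof}

\subsection{Control of the small eigenvalues}

\begin{lem}\label{lem:low}
Let $n\geq5$. Choose lists in degrees $1,\dots,m-1$, and the empty list in
degree $m$. For every $\eps>0$ there is a continuous family of metrics
$h_t^2g_0$, of volume less than $\eps$, which is an $\eps$-model in all degrees
$1\leq p\leq m$.
\end{lem}

\begin{proof}
Place the links of degrees $1,\dots,m-1$ in $M$. Let $\mathcal U$ be the union
of all the $U_{p,\alpha}$ and $\mathcal V$ the union of all the $V_{p,i}$. For
each tube $W$, let $e_W>0$ be the minimum of $\|\eta\|_0^2$ over the forms of
flux $1$ carried by $W$. For large $s$, let $h$ equal $1$ outside the tubes,
and equal on each tube $W$ the constant $h_W$ given by
\begin{equation}\label{eq:h}
h_W^{\,n-2p}=s\,c_We_W\quad(W=U_{p,\alpha}),\qquad
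h_W^{-(n-2p-2)}=s\,c_We_W\quad(W=V_{p,i}).
\end{equation}
Since $n-2p\geq3$, we have $1\leq h\leq Cs^{1/3}$ on $\mathcal U$ and $h\leq1$
on $\mathcal V$. Write $\|\cdot\|$ for the norm of $h^2g_0$. Constants are
independent of $s$.

Fix $p\leq m-1$ and put $r=\frac n2-p-1>0$. Let $\omega\in E^{p+1}$ and
$\eta\in E^{n-p}$ satisfy $\|\omega\|=\|\eta\|=1$. On any tube,
\begin{equation}\label{eq:weights}
\|\omega\|_{0,W}=h_W^{-r}\|\omega\|_W,\qquad
\|\eta\|_{0,W}=h_W^{r+1}\|\eta\|_W .
\end{equation}

\emph{Decomposition.} On the smooth domain $M\setminus\mathcal V$, Hodge theory
with absolute boundary conditions \cite[Ch.~5]{ta96} gives a primitive of
$\omega$ whose $H^1$ norm is at most
$C\|\omega\|_{0,M\setminus\mathcal V}$. It depends linearly on the restriction
of $\omega$ to this domain. Extend it to $M$ by a fixed $H^1$ extension
operator, and let $\omega_0$ be the differential of the extension. Treat $\eta$
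in the same way on $M\setminus\mathcal U$. We obtain
\[
\omega=\omega_0+\sum_{W\subset\mathcal V}\omega_W,\qquad
\eta=\eta_0+\sum_{W\subset\mathcal U}\eta_W,
\]
with $\omega_W\in Z^{p+1}(W)$ and $\eta_W\in Z^{n-p}(W)$. Since $h\geq1$ off
$\mathcal V$ and $h\leq1$ off $\mathcal U$, formula \eqref{eq:conf} gives
$\|\omega_0\|_0+\|\eta_0\|_0\leq C$. Hence
\begin{equation}\label{eq:pieces}
\|\omega_W\|_0\leq h_W^{-r}\|\omega\|_W+C,\qquad
\|\eta_W\|_0\leq h_W^{r+1}\|\eta\|_W+C .
\end{equation}

\emph{Fluxes.} Put $\xi_W(\omega)=\flux(\omega_W)$ for $W\in\mathcal W_p$, and
$\xi'_W(\eta)=\flux(\eta_W)$ for $W\in\mathcal W_p'$. The definition of $e_W$,
together with \eqref{eq:h} and \eqref{eq:pieces}, gives
\[
|\xi_W(\omega)|/\sqrt{c_W}\leq\sqrt s\,\|\omega\|_W+C,\qquad
|\xi'_W(\eta)|/\sqrt{c_W}\leq\sqrt s\,\|\eta\|_W+C .
\]
Conversely, a combination of the minimizers defining the $e_W$ realizes any
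given value $u$ of $(\xi_W/\sqrt{c_W})$, or of $(\xi'_W/\sqrt{c_W})$, and has
norm $|u|/\sqrt s$. Both maps are thus $Cs^{-1/2}$-coisometries for the norms
$\sqrt s\,\|\cdot\|$.

\emph{The linking form.} Put
\[
\omega'=\omega_0+\sum_{W\in\mathcal W_p}\xi_W(\omega)\tau_W,\qquad
\eta'=\eta_0+\sum_{W\in\mathcal W'_p}\xi'_W(\eta)\tau_W .
\]
By Lemma~\ref{lem:thom}(a),(b) and \eqref{eq:pieces},
\[
\omega-\omega'=\sum_{W\subset\mathcal V}\de\psi_W,\qquad
\eta-\eta'=\sum_{W\subset\mathcal U}\de\psi'_W .
\]
Here $\psi_W$ and $\psi'_W$ vanish outside $W$, with
$\|\psi_W\|_0\leq Ch_W^{-r}$ and $\|\psi'_W\|_0\leq Ch_W^{r+1}$. Note that
$\omega'=\omega$ on $\mathcal U$. So \eqref{eq:stokes} and \eqref{eq:weights}
give
\[
|L(\omega-\omega',\eta)|\leq C\sum_{W\subset\mathcal V}h_W\leq C,\qquad
|L(\omega',\eta-\eta')|\leq C\sum_{W\subset\mathcal U}h_W\leq Cs^{1/3}.
\]
The fluxes are $O(\sqrt s)$, so the terms of $L(\omega',\eta')$ that involve
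$\omega_0$ or $\eta_0$ are $O(\sqrt s)$. Therefore
\[
L(\omega,\eta)=\sum_{W,W'}\xi_W(\omega)\,\xi'_{W'}(\eta)\,L(\tau_W,\tau_{W'})
+O(\sqrt s).
\]
By Lemma~\ref{lem:discrete}, the norms $\sqrt s\,\|\cdot\|$ form a
$Cs^{-1/2}$-model in degree $p$. By Remark~\ref{rem:scale}, so do the metrics
$g_t=(h/s)^2g_0$.

Finally, $h/s\leq Cs^{-2/3}$, so the volume of $g_t$ tends to $0$. In degrees
$m+1$ and $n-m$, the exponents in \eqref{eq:conf} are nonpositive and add up to
$-2$. In degree $m$ we thus have
\[
|L(\omega,\eta)|\leq C\|\omega\|_0\|\eta\|_0
\leq Cs^{-2/3}\|\omega\|_{g_t}\|\eta\|_{g_t}.
\]
It remains to take $s$ large.
\end{proof}

\subsection{Convergence and stability of the spectrum}

The first lemma is a version of the usual $\Gamma$-convergence argument.

\begin{lem}\label{lem:limit}
Let $(F,F',\|\cdot\|_t)$ be an $\eps$-model in degree $p$. For each $j$, let
$\|\cdot\|_{j,t}$ be a family of norms on $E^{p+1}$ and $E^{n-p}$ as in
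Definition~\ref{def:model}. Assume the following on $E^{p+1}$, and likewise on
$E^{n-p}$ with $F'$, whenever $j\to\infty$ along a subsequence and $t_j\to t$:
\begin{enumerate}
\item[(i)] $\|\cdot\|_0\leq C\|\cdot\|_{j,t_j}$, with $C$ independent of $j$;
\item[(ii)] if $\omega_j\to\omega$ weakly and $\|\omega_j\|_{j,t_j}\leq1$, then
$\omega\in F$ and $\|\omega\|_t\leq1$;
\item[(iii)] $\|\omega\|_{j,t_j}\to\|\omega\|_t$ for every $\omega\in F$.
\end{enumerate}
Then the norms $\|\cdot\|_{j,t}$ form a $2\eps$-model for large $j$.
\end{lem}

\begin{proof}
Extend $x_t$ and $y_t$ by composing them with the $g_0$-orthogonal projections
onto $F$ and $F'$. Suppose that \eqref{eq:model} fails with constant $2\eps$
for infinitely many $j$, at parameters $t_j$ and unit vectors
$\omega_j,\eta_j$. By (i) we may assume that $t_j\to t$ and that
$\omega_j,\eta_j$ converge weakly. By (ii) their limits lie in the unit balls
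of $F$ and $F'$. Since $L$ is compact, the left side of \eqref{eq:model} passes
to the limit, which is a contradiction. The same argument gives
$\|x_t\|\leq1+2\eps$ for large $j$.

Suppose now that $\|x_{t_j}^*u_j\|_{j,t_j}<1-2\eps$, where $t_j\to t$ and the
unit vectors $u_j$ tend to $u$. Choose $\omega\in F$ with $\|\omega\|_t=1$ and
$u\T x_t(\omega)\geq1-\eps$. Testing on $\omega$ contradicts (iii). The map
$y_t$ is treated in the same way.
\end{proof}

\begin{rem}\label{rem:smooth}
A family of metrics $(g_t)$ that is an $\eps$-model can be replaced by a family
of smooth metrics that is a $2\eps$-model, with an arbitrarily small change in
the volumes. To see this, mollify with a fixed partition of unity and
nonnegative kernels. If $g_t=h_t^2g_0$, mollify $h_t$ instead, so as to remain
in the conformal class. The resulting metrics $g_{j,t}$ lie between fixed
multiples of $g_0$, and $g_{j,t_j}\to g_t$ almost everywhere when $t_j\to t$.
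Dominated convergence and weak lower semicontinuity then give (i)--(iii), with
$F=E^{p+1}$ and $F'=E^{n-p}$.
\end{rem}

The next lemma is the stability argument of \cite{cdv86}, in our setting.

\begin{lem}\label{lem:stab}
For every $\Lambda>0$ there is $\eps>0$, depending only on $\Lambda$ and
$\Theta$, with the following property. If a continuous family of smooth metrics
$(g_t)$ is an $\eps$-model in every degree $p\in I$, then for some $t$ we have
$\mu_{p,i}(g_t)=\nu_{p,i}$ and $\mu_{p,N+1}(g_t)>\Lambda$ for all $p\in I$ and
$i\leq N$.
\end{lem}

\begin{proof}
Fix $p$. Adjoints and norms refer to $g_t$. Define $A_t:E^{n-p}\to E^{p+1}$ by
$L(\omega,\eta)=\langle\omega,A_t\eta\rangle$. The maps
$\iota_t=x_t^*(x_tx_t^*)^{-1/2}$ and $\iota'_t=y_t^*(y_ty_t^*)^{-1/2}$ are
isometric embeddings of $\R^N$, within $\eps$ of $x_t^*$ and $y_t^*$. So
\eqref{eq:model} gives $A_t=\iota_tX_p\iota_t'^{\,*}+O(\eps)$.

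Put $S_t=A_t$ if $p$ is self-dual, and $S_t=(A_tA_t^*)^{1/2}$ otherwise. The
square root is $\frac12$-Hölder on nonnegative operators, and $X_p$ is positive
in the second case. In both cases, therefore,
\[
S_t=\iota_tX_p\iota_t^*+O(\sqrt\eps).
\]
The operator $S_t$ is self-adjoint or skew-adjoint, according to the symmetry
of $X_p$. By Lemma~\ref{lem:sv}, its singular values are the
$\mu_{p,i}(g_t)^{-1/2}$.

The singular values of $X_p$ are bounded away from $0$ on $\mathcal X_p$. For
small $\eps$, the first $N$ singular values of $S_t$ are thus separated from
the others, which are $O(\sqrt\eps)$. In particular
$\mu_{p,N+1}(g_t)>\Lambda$. Let $\Pi_t$ be the spectral projection of
$S_t^*S_t$ for its $N$ largest eigenvalues. It is continuous in $t$, commutes
with $S_t$, and equals $\iota_t\iota_t^*+O(\sqrt\eps)$. Set
\[
u_t=\Pi_t\iota_t(\iota_t^*\Pi_t\iota_t)^{-1/2},\qquad
\Phi_p(t)=u_t^*S_tu_t .
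\]
Then $u_t$ is an isometry onto the range of $\Pi_t$. The matrix $\Phi_p(t)$ is
continuous in $t$, has the symmetry of $X_p$, and equals $X_p+O(\sqrt\eps)$.
Its singular values are the $\mu_{p,i}(g_t)^{-1/2}$ with $i\leq N$.

Let $\Phi=(\Phi_p)_{p\in I}$ and $t^0=(X_p^0)_{p\in I}$. For small $\eps$, the
map $t\mapsto t^0+t-\Phi(t)$ sends the compact convex set $\Theta$ into itself.
By Brouwer's theorem it has a fixed point, at which $\Phi(t)=t^0$.
\end{proof}

If $p$ is self-dual and odd, $A_t$ is the inverse of $\de*$ on $E^{m+1}$, and
$\de*$ is conjugate by $\de$ to $*\de$ on coexact $m$-forms. At the fixed
point, the first $N$ eigenvalues of $*\de$ are those of $(DJ)^{-1}$. Since the
signs in $J$ are arbitrary, this will give Remark~\ref{rem:curl}.

\subsection{Prescribing the volume and the conformal class}

\begin{lem}\label{lem:vol}
Let $(g_t)$ be a continuous family of smooth metrics that is an $\eps$-model in
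the degrees $p\in I$, and let $V_0>\max_t\Vol(M,g_t)$. Then there is a
continuous family of smooth metrics $g'_t$, conformal to $g_t$ and of volume
$V_0$, that is a $2\eps$-model in the same degrees.
\end{lem}

\begin{proof}
Work in a coordinate ball with radial coordinate $r$. There the $g_t$ are
uniformly equivalent to the Euclidean metric. Let $0\leq\beta\leq1$ be smooth,
equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $\rho$ and
$\sigma\geq0$, put
\[
h=1+\rho\,\beta(r/\rho)\,\frac{\sigma}{\sqrt{1+\sigma^2r^2}} .
\]
This function is smooth, equals $1$ for $r\geq\rho$, and satisfies
$rh\leq r+\rho$. As $\sigma$ goes from $0$ to $\infty$, the volume of $h^2g_t$
increases strictly from $\Vol(M,g_t)$ to $\infty$, because $r^{-n}$ is not
integrable at the origin. So there is a continuous function $\sigma(t)$ for
which $g'_t=h^2g_t$ has volume $V_0$. We show that this family works for small
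$\rho$. The estimates below are uniform in $t$ and $\sigma$.

Let $\eta\in E^q$ with $2\leq q\leq n-1$. In polar coordinates write
$\eta=\de r\wedge a+b$, where $a$ and $b$ are forms on $S^{n-1}$ depending on
$r$. With $G=\de^*\Delta^{-1}$ on $S^{n-1}$, put
\[
H\eta=-\de r\wedge Ga+Gb .
\]
We have $\partial_rb=\de a$. The form $b$ is exact, and $a$ has no harmonic
part because $1\leq q-1\leq n-2$. Hence $\de H\eta=\eta$ away from the origin.
On the Euclidean sphere of radius $r$,
\begin{equation}\label{eq:H}
\|H\eta\|_{L^2}\leq Cr\|\eta\|_{L^2}.
\end{equation}
So $\de H\eta=\eta$ also holds across the origin, first for smooth $\eta$ and
then by density.

Let $\chi$ equal $1$ for $r\leq\rho$, equal $0$ for $r\geq\sqrt\rho$, and be
affine in $\log r$ in between. Define
\[
R\eta=\eta-\de(\chi H\eta)=(1-\chi)\eta-\de\chi\wedge H\eta\in E^q .
\]
This form vanishes for $r\leq\rho$, and $|\de\chi|\leq C/(r|\log\rho|)$. By
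\eqref{eq:H}, as $\rho\to0$,
\begin{equation}\label{eq:R}
\|R\eta\|_{g_t'}=\|R\eta\|_{g_t}\leq(1+o(1))\,\|\eta\|_{g_t,\,M\setminus\{r<\rho\}}
\leq(1+o(1))\,\|\eta\|_{g'_t}.
\end{equation}
Likewise $R$ is uniformly bounded for $\|\cdot\|_{g_t}$ and tends strongly to
the identity. Since $h$ is radial and $rh\leq2\sqrt\rho$ on the support of
$\chi$, \eqref{eq:conf} and \eqref{eq:H} give
$\|\chi H\eta\|_{g'_t}\leq C\sqrt\rho\,\|\eta\|_{g'_t}$. By \eqref{eq:stokes},
it follows that
\[
|L(\omega,\eta)-L(R\omega,R\eta)|
\leq C\sqrt\rho\,\|\omega\|_{g'_t}\|\eta\|_{g'_t}.
\]
Together with \eqref{eq:R}, this shows that $x_tR$ and $y_tR$ satisfy
\eqref{eq:model} for $g'_t$ with constant $\eps+o(1)$. Their norms are at most
$1+\eps+o(1)$.

For the lower bound, let $|u|=1$ and $\omega=x_t^*u/\|x_t^*u\|_{g_t}$, the
adjoint being taken for $g_t$. These forms $\omega$ range over a compact set,
on which $R^2$ tends uniformly to the identity. Thus
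$\|R\omega\|_{g'_t}\leq1+o(1)$ and $u\T x_tR(R\omega)\geq1-\eps-o(1)$. The same
holds for $y_t$.
\end{proof}

Applying in turn Remark~\ref{rem:smooth}, Lemma~\ref{lem:vol} and
Lemma~\ref{lem:stab} gives the following criterion.

\begin{prop}\label{prop:crit}
Given admissible lists in the degrees $p\in I$ and $\Lambda>0$, there is
$\eps>0$ with the following property. Let $(g_t)$ be a continuous family of
metrics that is an $\eps$-model in every degree $p\in I$, and let
$V_0>\max_t\Vol(M,g_t)$. Then some smooth metric $g$ of volume $V_0$ satisfies
$\mu_{p,i}(g)=\nu_{p,i}$ and $\mu_{p,N+1}(g)>\Lambda$ for all $p\in I$ and
$i\leq N$. If $g_t=h_t^2g_0$, then $g$ can be taken conformal to $g_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:conf}]
Take $I=\{1,\dots,m\}$, with the empty list in degree $m$. Apply
Proposition~\ref{prop:crit} to the family given by Lemma~\ref{lem:low}, with
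$\eps<V_0$.
\end{proof}

\section{The middle degree}\label{sec:mid}

We first prove Theorem~\ref{th:mid}, so $I=\{m\}$. By \eqref{eq:conf}, the
squared norm of $h^2g_0$ on $E^{n-m}$ is $\int w^{-1}|\eta|^2\de v_{g_0}$,
where $w=h^{n-2m}$. If $n$ is odd, $E^{m+1}=E^{n-m}$. If $n$ is even, the norm
on $E^{m+1}$ does not depend on $h$.

We may let $w$ vanish. Suppose that $w_t$ is zero outside finitely many
disjoint $m$-tubes, and is a positive constant, continuous in $t$, on each of
them. Put
\begin{equation}\label{eq:degenerate}
F'=\bigoplus_WZ^{n-m}(W),\qquad
\|\eta\|_t^2=\int w_t^{-1}|\eta|^2\de v_{g_0}.
\end{equation}
Let $F=F'$ if $n$ is odd, and $F=(E^{m+1},\|\cdot\|_0)$ if $n$ is even. The
metrics defined by $h^{n-2m}=w_t+1/j$ satisfy the hypotheses of
Lemma~\ref{lem:limit}. Indeed, (i) and (iii) are clear. For (ii), weak lower
semicontinuity gives $\int(w_t+1/k)^{-1}|\eta|^2\leq1$ for each fixed $k$, and
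we let $k\to\infty$.

By Proposition~\ref{prop:crit}, Theorem~\ref{th:mid} thus reduces to the
following statement: \emph{for every $\eps>0$, there is such a family $w_t$ for
which $(F,F')$ is an $\eps$-model.} The threshold for $V_0$ is the largest
volume in the resulting family of metrics.

\subsection{Conformal prescription in odd dimension}

Take the link of degree $m$, with $K$ so large that $C/K<\eps/2$ in
Lemma~\ref{lem:discrete}. We split each of its tubes $W\simeq S^m\times B$ into
thin strands. Let $B^\delta$ be the union of the closed balls of radius
$\delta/3$ that are centred on $\delta\Z^{m+1}$ and contained in $B$. Put
$W^\delta=S^m\times B^\delta$. Constants below may depend on the link, but not
on $\delta$.

Let $e_W^\delta>0$ be the minimum of $\|\eta\|_0^2$ over the closed
$(m+1)$-forms carried by $W^\delta$ with total flux $1$. The volume of
$B^\delta$ is bounded below for small $\delta$, so testing on a multiple of
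$\mathbf 1_{B^\delta}\de y$ gives $e_W^\delta\leq C$. Define
\[
w_t=c_W(t)\,e^\delta_W\quad\text{on }W^\delta,\qquad w_t=0\quad\text{elsewhere.}
\]
Then $\|\cdot\|_0\leq C\|\cdot\|_t$ on $F$. Let $\xi_W(\eta)$ be the total flux
of $\eta$ in $W^\delta$. By the choice of $w_t$, the map $(\xi_W/\sqrt{c_W})$
is a $0$-coisometry.

Apply Lemma~\ref{lem:thom}(a) in each strand. Every $\eta\in F$ can be written
$\eta=\bar\eta+\de\psi$, where $\bar\eta$ is a sum of horizontal forms of the
tubes $W$, with fluxes $\xi_W(\eta)$, and
\[
\|\bar\eta\|_0\leq C\|\eta\|_0,\qquad\|\psi\|_0\leq C\delta\|\eta\|_0 .
\]
By \eqref{eq:stokes} and Lemma~\ref{lem:thom}(c), for $\omega,\eta\in F$,
\[
L(\omega,\eta)=\sum_{W,W'}\xi_W(\omega)\,\xi_{W'}(\eta)\,L(\tau_W,\tau_{W'})
+O(\delta)\|\omega\|_t\|\eta\|_t .
\]
For small $\delta$, Lemma~\ref{lem:discrete} shows that $F$ is an $\eps$-model.
This proves Theorem~\ref{th:mid} for odd $n$.\qed

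\subsection{Conformal prescription in even dimension}

Let $n=2m+2$. The norm on $E^{m+1}$ is now conformally invariant, so it cannot
be made to favour forms carried by tubes. Instead we use coils, whose Thom
forms approximate $(m+2)$-forms chosen in advance.

Let $\mathbb T^m=\R^m/\Z^m$ and $\Omega=[0,1]^{m+2}$. Embed
$\mathbb T^m\times\Omega$ in a coordinate ball, preserving the orientation;
this is possible because $\mathbb T^m$ is a hypersurface of $\R^{m+1}$. For a
continuous function $f$ on $\Omega$, the form $f(y)\de y$, extended by zero,
lies in $E^{m+2}$. The map $f\mapsto L(\cdot,f\de y)$ is injective, by the
proof of Lemma~\ref{lem:sv}. So we can choose $f_1,\dots,f_N$ such that the
linear forms $x_i=L(\cdot,f_i\de y)$ are orthonormal on
$(E^{m+1},\|\cdot\|_0)$. Then $x=(x_i)$ is a $0$-coisometry. The functions
$f_\alpha=\sum_i(v_\alpha)_if_i$ are nonzero, and
\begin{equation}\label{eq:falpha}
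L(\omega,f_\alpha\de y)=x(\omega)\T v_\alpha .
\end{equation}

\begin{lem}\label{lem:coil}
For a sequence $\delta\to0$, there are pairwise disjoint $m$-tubes
$W_\alpha^\delta$ and constants $\kappa_\alpha^\delta>0$ such that:
\begin{enumerate}
\item[(a)] with a Lipschitz distortion independent of $\delta$, the metric
$g_0$ on $W_\alpha^\delta$ is equivalent to a product metric whose fibre is a
ball of radius at most $\delta$;
\item[(b)] the forms $\kappa_\alpha^\delta\tau_{W^\delta_\alpha}$ are bounded
in $L^2$ and converge weakly to $f_\alpha\de y$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the indices $\alpha$ from $0$ to $N^2-1$. Let $\ell$ be a large even
integer, and put $\delta=1/(N^2\ell)$ and $k_0=\ell^{m+2}$. Since $\ell$ is
even, the grid graph $\{0,\dots,\ell-1\}^{m+2}$ has a Hamiltonian cycle. Scale
this cycle by $1/\ell$ and translate it by $(\alpha+\frac12)\delta(1,\dots,1)$.
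We obtain a closed polygon in $\Omega$, with successive vertices
$y_1,\dots,y_{k_0}$.

Each point of this polygon has at least $m+1$ coordinates congruent to
$(\alpha+\frac12)\delta$ modulo $N^2\delta$. Since $2(m+1)>m+2$, the polygons
for different $\alpha$ are at distance at least $\delta$ from one another.

Fix $\alpha$ and let $b=\sup|f_\alpha|$. Choose signs $s_k=\pm1$ successively,
so that the partial sums of $s_k-f_\alpha(y_k)/b$ stay in $[-2,2]$. To do this,
take $s_k=1$ exactly when the preceding partial sum is nonpositive. Summation
by parts shows that, for smooth $\phi$,
\begin{equation}\label{eq:riemann}
\frac b{k_0}\sum_ks_k\phi(y_k)\longrightarrow\int_\Omega f_\alpha\phi\,\de y .
\end{equation}

Define a closed curve $\gamma$ in $\R/\Z\times\Omega$, starting at $(0,y_1)$.
At step $k$, it runs along the circle $\R/\Z\times\{y_k\}$ for the signed
length $s_k(1-\delta)$. It then follows the edge from $y_k$ to $y_{k+1}$, with
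the circle coordinate fixed. Here $y_{k_0+1}=y_1$, and the last run along a
circle is replaced by one of length less than $1$ that makes the curve close
up. Thus $\gamma$ is a simple cycle in a cubical lattice of mesh $\delta$, and
its length is $O(k_0)$.

Round off the corners of $\gamma$, following a fixed smooth model scaled by
$\delta$. The rounded curve has curvature $O(1/\delta)$, and it has a normal
frame whose derivative is $O(1/\delta)$. For a small constant $c>0$, its
tubular neighbourhood of radius $c\delta$ is embedded, and is uniformly
bi-Lipschitz to the product of the curve with a ball of that radius. These
neighbourhoods are disjoint for different $\alpha$. Let $W_\alpha^\delta$ be
the product of the neighbourhood with $\mathbb T^{m-1}$. This gives (a).

Put $\kappa_\alpha^\delta=b/k_0$, which is $O(\delta^{m+2})$. Since
$|\tau_{W_\alpha^\delta}|\leq C\delta^{-m-2}$, the forms in (b) are uniformly
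bounded. Let $\varphi$ be a smooth $m$-form, and put
$\phi(y)=\int_{\mathbb T^m\times\{y\}}\varphi$. The integral
$\int\varphi\wedge\tau_{W_\alpha^\delta}$ is the average of the integrals of
$\varphi$ over the parallel copies of the core. Each copy differs from
$\gamma\times\mathbb T^{m-1}$ by the boundary of a chain of volume
$O(\delta k_0)$. The horizontal edges and the missing arcs of the circles have
total length $O(\delta k_0)$, and the last run contributes $O(1)$. Hence
\[
\int\varphi\wedge\tau_{W_\alpha^\delta}
=\sum_ks_k\phi(y_k)+O(\delta k_0)+O(1),
\]
and (b) follows from \eqref{eq:riemann}.
\end{proof}

For $\eta\in\bigoplus_\alpha Z^{m+2}(W_\alpha^\delta)$, let $\xi_\alpha(\eta)$
be the flux of $\eta$ in $W_\alpha^\delta$ divided by $\kappa_\alpha^\delta$.
Let $e_\alpha^\delta>0$ be the minimum of $\|\eta\|_0^2$ under the condition
$\xi_\alpha(\eta)=1$. By Lemma~\ref{lem:coil}(b), $e_\alpha^\delta\leq C$.
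Define
\[
w_t=c_\alpha(t)\,e_\alpha^\delta\quad\text{on }W_\alpha^\delta,\qquad
w_t=0\quad\text{elsewhere.}
\]
On the space $F'$ of \eqref{eq:degenerate}, we have
$\|\cdot\|_0\leq C\|\cdot\|_t$, and $(\xi_\alpha/\sqrt{c_\alpha})$ is a
$0$-coisometry. Let $\|\omega\|_0=\|\eta\|_t=1$. Lemmas~\ref{lem:thom}(a) and
\ref{lem:coil}(a) give
\[
L(\omega,\eta)=\sum_\alpha\xi_\alpha(\eta)\,
L(\omega,\kappa_\alpha^\delta\tau_{W_\alpha^\delta})+O(\delta).
\]
Since $L$ is compact, the weak convergence in Lemma~\ref{lem:coil}(b) implies
that $L(\omega,\kappa_\alpha^\delta\tau_{W_\alpha^\delta})$ tends to
$L(\omega,f_\alpha\de y)$, uniformly in $\omega$. The $\xi_\alpha(\eta)$ are
bounded. So by \eqref{eq:falpha}, uniformly in $\omega$, $\eta$ and $t$,
\[
L(\omega,\eta)=x(\omega)\T\sum_\alpha\xi_\alpha(\eta)v_\alpha+o(1)
=x(\omega)\T Xz(\eta)+o(1),
\]
where $z$ is the $0$-coisometry given by \eqref{eq:z}. For small $\delta$,
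$(F,F')$ is therefore an $\eps$-model. This completes the proof of
Theorem~\ref{th:mid}.\qed

\subsection{Simultaneous prescription in all degrees}

We now prove Theorem~\ref{th:all}, with $I=\{1,\dots,m\}$ and $n$ of either
parity. Let $\eps$ be given by Proposition~\ref{prop:crit}. Place the links of
all degrees in $M$. If $n$ is odd, choose $K$ so that $C/K<\eps/2$ in
Lemma~\ref{lem:discrete}.

Give each tube $W\simeq S^j\times B$ a product metric $g_{S^j}+g_B$ in which
both factors have volume $1$, and denote its $L^2$ norm by $\|\cdot\|_W$. For
small $a>0$, we collapse the cores by setting
\[
g_{a,t}=\ell_W^2\,g_{S^j}+g_B\quad\text{on }W,\qquad
\text{where }\ell_W^{\,j}=a/c_W(t),
\]
and $g_{a,t}=g_0$ on the complement $M'$ of the tubes. Let $\omega^{(i)}$ be
the component of $\omega$ that has degree $i$ along the sphere. Then
\begin{equation}\label{eq:collapse}
a^{-1}\|\omega\|^2_{g_{a,t}}=a^{-1}\|\omega\|_{0,M'}^2
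+\sum_Wc_W^{-1}\sum_{i\geq0}\ell_W^{-2i}\,\|\omega^{(i)}\|_W^2 .
\end{equation}
As $a\to0$, every coefficient tends to infinity except those with $i=0$, which
do not depend on $a$. A closed form on $W$ that reduces to its component
$\omega^{(0)}$ is constant along the connected sphere, so it is pulled back
from $B$.

It follows that the norms $a^{-1/2}\|\cdot\|_{g_{a,t}}$ satisfy conditions
(i)--(iii) of Lemma~\ref{lem:limit} as $a\to0$. The limit spaces $F$ and $F'$
consist of the sums of horizontal forms of the tubes, in degrees $p+1$ and
$n-p$, with
\[
\|\omega\|_t^2=\sum_Wc_W^{-1}\|\omega\|_W^2 .
\]

Let $\xi_W$ and $\xi'_W$ be the fluxes in the tubes of $\mathcal W_p$ and
$\mathcal W'_p$. A horizontal form $f\de y$ satisfies
$|\int_Bf|\leq\|f\de y\|_W$, with equality when $f$ is constant. So
$(\xi_W/\sqrt{c_W})$ and $(\xi'_W/\sqrt{c_W})$ are $0$-coisometries. By
Lemma~\ref{lem:thom}(c), on $F\times F'$ we have exactly
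\[
L(\omega,\eta)=\sum_{W,W'}\xi_W(\omega)\,\xi'_{W'}(\eta)\,L(\tau_W,\tau_{W'}).
\]
By Lemma~\ref{lem:discrete}, $(F,F')$ is an $\eps/2$-model in each degree
$1\leq p\leq m$. By Lemma~\ref{lem:limit} and Remark~\ref{rem:scale}, the
metrics $a^2g_{a,t}$ form an $\eps$-model in all these degrees when $a$ is
small. Their volume is $O(a^n)$, which is less than $V_0$ for small $a$.
Proposition~\ref{prop:crit} now gives Theorem~\ref{th:all}.\qed

\end{document}
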